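\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\cn{\mathfrak c}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The Dedekind--Mertens number]{When the Dedekind--Mertens number counts the generators of the content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13B25, 13A15, 13B22, 13F05, 13H10}
\keywords{content, Dedekind--Mertens number, Gaussian polynomial, number of generators, analytic spread, forcing algebra}

\begin{abstract}
The Dedekind--Mertens number $\mu$ of a polynomial $g$ is the least $k$ such that $\cn(f)^k\cn(g)=\cn(f)^{k-1}\cn(fg)$ for all polynomials $f$. It is at most the number $\nu$ of elements needed to generate the content $\cn(g)$ locally. Kaplansky's conjecture, proved by Loper and Roitman, says that $\mu=1$ forces $\nu=1$ over a domain. Heinzer and Huneke asked whether $\mu=\nu$ always holds over an excellent local domain. We determine all the Noetherian local rings over which $\mu=\nu$ always holds; they include every excellent local domain of dimension at least two. We also prove the equality over all Krull domains and over the polynomial ring of any integrally closed domain. In the class of all integrally closed domains, $\mu=k$ forces $\nu=k$ if and only if $k\le2$.
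\end{abstract}

\maketitle

Let $R$ be a commutative ring with unity. For $f\in R[X]$, we denote by $\cn(f)$ the {\em content} of $f$, the ideal that its coefficients generate. By the Dedekind--Mertens Lemma, for each $g\in R[X]$ there is an integer $k\ge1$ such that
\begin{equation}\label{DM}
\cn(f)^k\cn(g)=\cn(f)^{k-1}\cn(fg)\qquad\text{for all }f\in R[X].
\end{equation}
If \eqref{DM} holds for $k$, then it holds for $k+1$. The least such $k$ is the {\em Dedekind--Mertens number} $\mu(g)=\mu_R(g)$. Thus $\mu(g)=1$ means that $g$ is {\em Gaussian}. For a finitely generated module $J$, let $\nu(J)$ be the maximum, over the maximal ideals $M$ of $R$, of the minimal number of generators of $J_M$. Heinzer and Huneke \cite[Theorem 2.1]{HH2} proved that, over any ring,
\begin{equation}\label{HH}
\mu(g)\le\nu(\cn(g))\qquad\text{for every }g\neq0 .
\end{equation}

The question of Kaplansky and Tsang, whether a nonzero Gaussian polynomial over a domain has invertible content, asks for equality in \eqref{HH} when $\mu(g)=1$. Glaz and Vasconcelos \cite{GV} answered it for Noetherian integrally closed domains, Heinzer and Huneke \cite{HH1} for Noetherian domains, and Loper and Roitman \cite{LR} for all domains. Lucas \cite{L1,L2} extended the answer to regular content ideals and to reduced rings.

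Much less has been known about the higher values of $\mu$. Heinzer and Huneke asked whether \eqref{HH} is always an equality over an excellent local domain \cite[Question 1.3]{HH2}. The strongest result that we know of is due to Corso, Heinzer and Huneke \cite[Theorem 4.2]{CHH}: equality holds over a universally catenary, analytically unramified local ring $R$, provided that $\dim R/P\ge\mu(g)$ for all minimal primes $P$. They gave one-dimensional counterexamples, and asked what happens for rings that are not reduced \cite[Remark 4.3]{CHH}. Over a given ring, their theorem covers only finitely many values of $\mu$. For instance, over a power series ring in two variables over a field, it does not exclude $\mu(g)=3$ with $\nu(\cn(g))$ arbitrarily large.

In this paper we settle the Noetherian problem, and we find how far the theorem of Loper and Roitman extends to higher values of $\mu$.
\begin{itemize}
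\item Over a Noetherian local ring $R$, \eqref{HH} is always an equality iff either $\widehat R$ has no associated prime of dimension $\le1$, or $R$ is Gorenstein and all its ideals are two-generated (Theorem \ref{noeth}). So the question of Heinzer and Huneke has a positive answer in every dimension $\ge2$.
\item Equality always holds over a Krull domain, and over $D[Y]$ for any integrally closed domain $D$ (Theorem \ref{normal}).
\item Over any integrally closed domain, $\mu(g)=2$ forces $\nu(\cn(g))=2$ (Theorem \ref{normal}). The corresponding statement is false for every value $\mu(g)\ge3$ (Theorem \ref{counter}).
\item Over any quasilocal ring, the analytic spread of $\cn(g)$ is at most $\mu(g)$ (Theorem \ref{spread}).
\end{itemize}

All our lower bounds for $\mu$ come from Proposition \ref{key}. As in \cite{CHH}, we pack several test polynomials into one, and in the Noetherian case we take their coefficients from a high power of the maximal ideal. The new point is that the failure of \eqref{DM} can be detected by a single determinant, and that this determinant can be written with monomials in just two elements of $R$. All the counterexamples with $\mu\ge2$, apart from a simple Artinian one, come from Lemma \ref{upper}.

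Since \eqref{DM} can be checked locally, $\mu_R(g)$ is the maximum of the numbers $\mu_{R_M}(g)$. When $(R,M)$ is quasilocal we write $\kappa=R/M$. Linear maps are applied to polynomials coefficientwise.

\begin{prop}\label{key}
Let $(R,M)$ be a quasilocal ring, let $g\in R[X]$ have content $J$, and let $J'$ be an ideal with $MJ\subseteq J'\subseteq J$. Assume that there are $x,y\in R$ such that, for all $n\ge0$ and all $w_0,\dots,w_n\in J$,
\begin{equation}\label{free}
\sum_{j=0}^n w_jx^{n-j}y^j=0\quad\Longrightarrow\quad w_0,\dots,w_n\in J'.
\end{equation}
Then $\mu(g)\ge\dim_\kappa J/J'$. In particular, if $g\ne0$ and \eqref{free} holds with $J'=MJ$, then $\mu(g)=\nu(J)$.
\end{prop}

\begin{proof}
Let $v_1,\dots,v_r$ be a basis of $W=J/J'$. We may assume that $r\ge2$. Write the image of $g$ in $W[X]$ as $\bar g=\sum_{i=1}^r\bar g_iv_i$, where $\bar g_i\in\kappa[X]$ is the image of $g_i\in R[X]$. The coefficients of $\bar g$ span $W$, so $\bar g_1,\dots,\bar g_r$ are linearly independent over $\kappa$.

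For $1\le s\le r-1$ and $1\le i\le r$, choose distinct powers $\epsilon_{si}$ of $r$, and let $N$ be the largest of them. Put
$$
b_{si}=x^{N-\epsilon_{si}}y^{\epsilon_{si}},\qquad f_s=\sum_{i=1}^r b_{si}g_i,\qquad f=\sum_{s=1}^{r-1}X^{Ls}f_s,
$$
where $L$ exceeds the degrees of all the $g_i$. The matrix of coefficients of $g_1,\dots,g_r$ has an invertible $r\times r$ minor. Hence $\cn(f_s)=(b_{s1},\dots,b_{sr})$, and $I=\cn(f)$ is generated by all the $b_{si}$.

Let $n=(r-1)N$. By \eqref{free}, any linear forms $\lambda_0,\dots,\lambda_n$ on $W$ define an $R$-linear map
$$
\lambda\colon J(x,y)^n\to\kappa,\qquad \sum_j w_jx^{n-j}y^j\mapsto\sum_j\lambda_j(\bar w_j).
$$
A monomial of degree $r-1$ in the $b_{si}$ has the form $x^{n-j}y^j$, and the digits of $j$ in base $r$ are its exponents. So different monomials give different values of $j$, and we can choose $\lambda$ such that, for $w\in J$,
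$$
\lambda(w\,b_{1i_1}b_{2i_2}\cdots b_{r-1,i_{r-1}})=\det(\bar w,v_{i_1},\dots,v_{i_{r-1}}),
$$
while $\lambda(Jb)=0$ for every other monomial $b$ of degree $r-1$. Then $\lambda(I^{r-1}J)\ne0$.

Let $b$ be a monomial of degree $r-2$ in the $b_{si}$, and fix $s$. If $b$ is not of the form $\prod_{t\ne s}b_{ti_t}$, then $\lambda(bf_sg)=0$. If it is of this form, then
$$
\lambda(bf_sg)=\sum_{i=1}^r\bar g_i\det(\bar g,v_{i_1},\dots,v_{i_{s-1}},v_i,v_{i_{s+1}},\dots,v_{i_{r-1}}).
$$
This is a determinant with two columns equal to $\bar g$, so it is again zero. Thus $\lambda$ vanishes on $I^{r-2}\cn(fg)$, and \eqref{DM} fails for $k=r-1$. The last assertion follows from \eqref{HH}.
\end{proof}

Recall that the {\em analytic spread} $\ell(J)$ of a finitely generated ideal $J$ of a quasilocal ring $(R,M)$ is the dimension of the finitely generated $\kappa$-algebra $\mathcal F=\bigoplus_{j\ge0}J^j/MJ^j$. The next theorem says that, up to integral closure, the converse of \eqref{HH} holds over every ring. For a domain and $\mu(g)=1$, it gives \cite[Lemma 3]{LR}, by which $\cn(g)$ becomes invertible in the integral closure.

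\begin{theorem}\label{spread}
Let $(R,M)$ be a quasilocal ring, and let $g\in R[X]$ have content $J$. Then $\ell(J)\le\mu(g)$. Hence some power $J^s$ has a reduction generated by $\mu(g)$ elements, and we may take $s=1$ if $\kappa$ is infinite.
\end{theorem}

\begin{proof}
We may assume that $\ell=\ell(J)\ge2$. Let $D$ be a quotient of $\mathcal F$ by a minimal prime, with $\dim D=\ell$. This is a graded domain generated by $D_1=J/J'$ for some ideal $J'\supseteq MJ$, so $\dim_\kappa D_1\ge\ell$. Choose $a,b\in J$ with algebraically independent images in $D$, and let $t=\bar b/\bar a$. The $\kappa[t]$-module $\kappa[t]D_1$ is finitely generated and torsion-free. Fix a basis of it, and let $N\ge1$ exceed the degrees of the coordinates of all the elements of $D_1$.

Put $x=a^N$ and $y=b^N$. A relation as in \eqref{free} gives $\sum_j\bar w_jt^{Nj}=0$ in $\kappa[t]D_1$. By the choice of $N$, all the $\bar w_j$ are zero. So $\mu(g)\ge\ell$ by Proposition \ref{key}.

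For the second assertion, choose a homogeneous system of parameters of $\mathcal F$ whose elements have a common degree $s$; we may take $s=1$ if $\kappa$ is infinite. By Nakayama's Lemma, their preimages generate a reduction of $J^s$.
\end{proof}

We now turn to integrally closed domains.

\begin{lemma}\label{val}
Let $R$ be a domain, and let $g\in R[X]$ have content $J\ne0$. Assume that there are $s\ge1$, elements $a,b\in J^s$, and a family $\mathcal V$ of valuation overrings with intersection $R$, such that $(a,b)V=J^sV$ for all $V\in\mathcal V$. Then $\mu_{R_P}(g)=\nu(JR_P)$ for every prime $P$ of $R$.
\end{lemma}

\begin{proof}
We may assume that $JR_P$ is not principal, and that $a\ne0$. We verify \eqref{free} in $R_P$, with $x=a^2$, $y=b^2$ and $J'=PJR_P$. After clearing denominators, a relation as in \eqref{free} gives a polynomial $p(T)=\sum_jw_jT^j$ with coefficients in $J$ and with $p(y/x)=0$. Write $p=(xT-y)h$ over the fraction field, and let $C$ be the $R$-module generated by the coefficients of $h$. For $V\in\mathcal V$, Gauss's Lemma gives
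$$
CJ^{2s}V=C(x,y)V=\cn(p)V\subseteq JV.
$$
Since $JV$ is principal and nonzero, $CJ^{2s-1}\subseteq V$. Hence $CJ^{2s-1}\subseteq R$. As $JR_P$ is not invertible, we even have $CJ^{2s-1}\subseteq P$. Therefore $\cn(p)\subseteq C(x,y)\subseteq CJ^{2s}\subseteq PJ$, and Proposition \ref{key} applies.
\end{proof}

\begin{theorem}\label{normal}
Let $R$ be an integrally closed domain, and let $g\in R[X]$ be nonzero. Then $\mu(g)=\nu(\cn(g))$ in each of the following cases.
\begin{enumerate}
\item $R$ is a Krull domain.
\item $R$ is a localization of a polynomial ring $D[Y]$, where $D$ is any integrally closed domain.
\item $\mu(g)\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J=\cn(g)$. In each case we apply Lemma \ref{val}.

(1) Let $\mathcal V$ consist of the localizations at the primes of height one. Take a nonzero $a\in J$, and let $P_1,\dots,P_m$ be the primes of height one that contain it. Choose $b_i\in J$ generating $JR_{P_i}$, and $c_i\in\bigcap_{j\ne i}P_j\smallsetminus P_i$. Then $b=\sum c_ib_i$ generates each $JR_{P_i}$, so $(a,b)V=JV$ for all $V\in\mathcal V$.

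(2) Since Lemma \ref{val} covers all primes, we may assume that $R=D[Y]$. Let $K$ be the fraction field of $D$. Let $\mathcal V$ consist of the localizations of $K[Y]$ at its maximal ideals, and of the Gauss extensions to $K(Y)$ of the valuation overrings of $D$. Their intersection is $D[Y]$. Choose $b\in J$ generating $JK[Y]$; it generates $JV$ for every $V$ of the first kind. Let $J=(a_1,\dots,a_m)$ and $a=\sum_iY^{Li}a_i$, where $L$ exceeds the degrees of the $a_i$. Then $a$ generates $JV$ for every $V$ of the second kind.

(3) We may assume that $R$ is quasilocal. By Theorem \ref{spread}, some power $J^s$ has a reduction $(a,b)$. Take for $\mathcal V$ the family of all valuation overrings.
\end{proof}

To see where equality fails, we need polynomials whose Dedekind--Mertens number is small. The proof of the next lemma uses a familiar fact about linear spaces of matrices: if a matrix has maximal rank in such a space, then its left and right kernels are orthogonal with respect to every member of the space.

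\begin{lemma}\label{upper}
Let $(R,M)$ be a quasilocal ring, and let $Z=(z_1,\dots,z_s)$ and $J=Z+(a_1,\dots,a_n)$ be ideals, where $n\ge0$. Assume that there is an integer $q\ge2$ such that, for every $f\in R[X]$, with $I=\cn(f)$,
\begin{enumerate}
\item[(i)] the image of each $z_jI$ in $JI/MJI$ has dimension less than $q$;
\item[(ii)] $ZI^2\subseteq Z\cn(f^2)+MJI^2$.
\end{enumerate}
Then the polynomial
$$
g=\sum_{j=1}^sz_jX^{q^{j-1}}+g_0,\qquad\text{where }\ g_0=\sum_{i=1}^na_iX^{iq^s},
$$
has content $J$, and $\mu(g)\le\max(2,n)$.
\end{lemma}

\begin{proof}
Clearly $\cn(g)=J$. Put $k=\max(2,n)$, fix $f$, and let $I=\cn(f)$. Let $\lambda\colon I^kJ\to\kappa$ be an $R$-linear map that vanishes on $I^{k-1}\cn(fg)$. By Nakayama's Lemma, it suffices to show that $\lambda=0$.

For $w\in J$, let $\Phi_w$ be the matrix of the bilinear form
$$
I^{k-1}/MI^{k-1}\times I/MI\to\kappa,\qquad (v',v)\mapsto\lambda(v'vw).
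$$
By (i), each $\Phi_{z_j}$ has rank less than $q$. Over the field $L=\kappa(X^{q^s})$, consider the matrix
$$
\Phi(T_1,\dots,T_s)=\sum_{i=1}^nX^{iq^s}\Phi_{a_i}+\sum_{j=1}^sT_j\Phi_{z_j}.
$$
Its minors have degree less than $q$ in each $T_j$. Let $A$ be the matrix over $\kappa(X)$ obtained by substituting $X^{q^{j-1}}$ for $T_j$. This substitution takes the monomials of degree less than $q$ in each $T_j$ bijectively to $1,X,\dots,X^{q^s-1}$, which are linearly independent over $L$. So a minor of $\Phi$ that vanishes at $A$ vanishes identically. In particular, for a new indeterminate $T$, the rank of $A+T\Phi_{z_j}$ is at most the rank $\rho$ of $A$.

Bring $A$ to the form $\left(\begin{smallmatrix}1_\rho&0\\0&0\end{smallmatrix}\right)$ over $\kappa(X)$. Each entry of the lower right block of $\Phi_{z_j}$ is then the coefficient of $T$ in a minor of size $\rho+1$ of $A+T\Phi_{z_j}$, so it is zero. Thus $\Phi_{z_j}(v',v)=0$ whenever $v'$ is in the left kernel of $A$ and $v$ is in the right kernel.

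Now $A(v',v)=\lambda(v'vg)$. By the assumption on $\lambda$, the image of $f$ is in the right kernel of $A$, and the image of $bf$ is in the left kernel for every $b\in I^{k-2}$. Hence $\lambda(bf^2z_j)=0$. By (ii), $\lambda$ vanishes on $I^kZ$. Therefore it vanishes on $I^{k-1}\cn(fg_0)$, and this ideal equals $I^k\cn(g_0)$ by \eqref{HH}, since $k\ge n$. So $\lambda=0$.
\end{proof}

In the next proof we use two known results. A Gaussian polynomial over a Gorenstein local ring has principal content \cite[Theorem 1.5]{HH1}. In a one-dimensional Cohen--Macaulay local ring $R$, every ideal can be generated by $e(R)$ elements, where $e(R)$ is the multiplicity \cite[Chapter 3, Theorem 1.1]{S}.

\begin{theorem}\label{noeth}
Let $(R,M)$ be a Noetherian local ring with completion $\widehat R$. Then $\mu(g)=\nu(\cn(g))$ for all nonzero $g\in R[X]$ iff one of the following conditions holds.
\begin{enumerate}
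\item[(a)] $\dim\widehat R/P\ge2$ for every associated prime $P$ of $\widehat R$.
\item[(b)] $R$ is Gorenstein, and every ideal of $R$ can be generated by two elements.
\end{enumerate}
\end{theorem}

\begin{proof}
$[\Longleftarrow]$ Under (b), the equality follows from \eqref{HH} and the result on Gaussian polynomials just quoted.

Assume (a). Then $H^0_M(R)=0$, and we claim that $H^1_M(R)$ has finite length. Indeed, write $\widehat R$ as a quotient of a complete regular local ring $Q$ of dimension $d$. By local duality, $H^1_M(R)$ is the Matlis dual of $\Ext_Q^{d-1}(\widehat R,Q)$. By the Auslander--Buchsbaum formula, a nonmaximal prime in the support of this module would be an associated prime of $\widehat R$ of dimension one. This proves the claim.

The ideal transform $S=\varinjlim\Hom_R(M^j,R)$ fits into an exact sequence $0\to R\to S\to H^1_M(R)\to0$, and $H^0_M(S)=H^1_M(S)=0$ (see \cite[Section 2.2]{BS}). So $S$ is a finitely generated module of depth at least two. Let $J=\cn(g)$. By the Artin--Rees Lemma, $M^NS\cap J\subseteq MJ$ for some $N\ge1$. Choose an $S$-regular sequence $x,y$ in $M^N$. A regular sequence is quasi-regular \cite[Theorem 16.2]{M}, so in a relation as in \eqref{free} all the $w_j$ lie in $(x,y)S\cap J\subseteq MJ$. By Proposition \ref{key}, $\mu(g)=\nu(J)$.

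$[\implies]$ Assume that neither (a) nor (b) holds. We find a polynomial $g$ with $\mu(g)<\nu(\cn(g))$. Recall that $\cn(fg)=\cn(g)$ when $\cn(f)=R$.

{\em Case 1: $R$ has depth zero, but is not an Artinian Gorenstein ring.} Let $z$ be a nonzero element of $(0:M)$. There is an $x$ such that $(x,z)$ is not principal. Indeed, if $R$ is Artinian, take $x\in(0:M)\smallsetminus zR$; otherwise take a nonnilpotent element of a power of $M$ that does not contain $z$. The polynomial $g=x+zX$ is Gaussian, because $zf=0$ whenever $\cn(f)\ne R$ (cf. \cite[Remark 1.6]{HH1}).

{\em Case 2: $R$ is an Artinian Gorenstein ring.} By duality, $\nu(0:M^j)$ is the dimension of the socle of $R/M^j$, so it is at least $\dim_\kappa M^{j-1}/M^j$. If $\nu(M)\ge3$, let $g$ have content $(0:M^2)$. Then $\cn(f)^2\cn(g)=0$ whenever $\cn(f)\ne R$, so $\mu(g)\le2<\nu(\cn(g))$.

Otherwise $\nu(M)=2$, since (b) fails. Moreover $\dim_\kappa M^2/M^3=3$. For if not, then $R$ would be a quotient of a one-dimensional hypersurface ring of multiplicity two, and (b) would hold. Let $J=Z=(0:M^3)$, so that $\nu(J)\ge3$. We apply Lemma \ref{upper} with $n=0$. Condition (i) holds for large $q$, and (ii) is clear if $I=R$ or $I\subseteq M^2$. For any other $I=\cn(f)$, we have $\cn(f^2)\not\subseteq M^3=(0:J)$, because $M^2/M^3$ is the symmetric square of $M/M^2$. So $0\ne J\cn(f^2)\subseteq JI^2\subseteq(0:M)$. As $(0:M)$ is simple, (ii) holds. We obtain $g$ with content $J$ and $\mu(g)\le2$.

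{\em Case 3: $R$ has positive depth.} If $\dim R=1$, then $e(R)\ge3$. For otherwise all the ideals of $R$ would be two-generated, $\widehat R$ would be a hypersurface ring, and (b) would hold.

It suffices to find $g\in\widehat R[X]$ such that $J=\cn(g)$ contains a power of $M$ and $\mu_{\widehat R}(g)<\nu(J)$. Indeed, we can then choose $g'\in R[X]$ congruent to $g$ modulo $MJ$. By Nakayama's Lemma, $\cn(g')\widehat R=J$ and $\mu_{\widehat R}(g')=\mu_{\widehat R}(g)$. By faithful flatness, $\mu_R(g')\le\mu_{\widehat R}(g')$. So we may assume that $R$ is complete.

Since (a) fails, $R$ has an associated prime $P$ with $\dim R/P=1$. The integral closure $D$ of $R/P$ is a discrete valuation ring, and a finitely generated $R/P$-module. Thus $D$ embeds in $R/P$ as a module, and $R/P$ embeds in $R$. Let $Z$ be an ideal of $R$ isomorphic to $D$, and let $J=Z+M^N$, with $N$ large. By the Artin--Rees Lemma, $Z\cap MJ=MZ$. Hence
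$$
\nu(J)=\nu(Z)+n,\qquad\text{where }\ n=\nu(J/Z)=\nu(M^N(R/Z)).
$$
If $\dim R\ge2$, then $\dim R/Z\ge2$, so $n$ tends to infinity with $N$. Suppose that $\dim R=1$. The Hilbert function of the module $Z$ is constant, because $MD$ is principal; so $\nu(Z)$ is the multiplicity of $Z$. By the additivity of multiplicities, $\nu(J)=e(R)\ge3$. In both cases $\nu(J)>\max(2,n)$.

Every submodule of $Z$ is isomorphic to an ideal of $R/P$, so condition (i) of Lemma \ref{upper} holds with $q=e(R/P)+1$. Gauss's Lemma over $D$ gives $Z\cn(f^2)=Z\cn(f)^2$, so (ii) holds as well. The lemma provides the required polynomial.
\end{proof}

\begin{cor}\label{conseq}
We have $\mu(g)=\nu(\cn(g))$ for all nonzero polynomials $g$ over each of the following rings:
\begin{enumerate}
\item an excellent local domain of dimension at least two;
\item a Noetherian local ring of depth at least two, reduced or not;
\item the Nagata ring $D(Y)$ of an integrally closed domain $D$.
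\end{enumerate}
A one-dimensional Noetherian local domain has this property iff its multiplicity is at most two.
\end{cor}

\begin{proof}
In (1), $\widehat R$ is reduced and equidimensional. In (2), $\dim\widehat R/P$ is at least the depth of $R$ for every associated prime $P$. So Theorem \ref{noeth} applies. Part (3) is a special case of Theorem \ref{normal}. The last assertion follows from Theorem \ref{noeth}, since $\nu(M^N)=e(R)$ for large $N$.
\end{proof}

\begin{example}
Let $\kappa$ be a field, and let $R=\kappa[[x,y,z]]/(z^2,yz)$. This ring has positive depth, and its only minimal prime has dimension two. The ideal $Z=zR$ is isomorphic to $\kappa[[x]]$. By Lemma \ref{upper} and Theorem \ref{spread}, the polynomial $g=zX+xX^2+yX^4$ has $\mu(g)=2$, while $\nu(\cn(g))=3$. Together with Theorem \ref{noeth}, this answers the question in \cite[Remark 4.3]{CHH}: in dimension at least two, nilpotent elements are harmless, but embedded primes of dimension at most one are not.

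For the same reason, excellence cannot simply be omitted in Corollary \ref{conseq}(1). Ferrand and Raynaud \cite{FR} constructed a two-dimensional Noetherian local domain whose completion has an embedded prime.
\qed
\end{example}

\begin{example}[cf. {\cite[Section 5]{CHH}}]
Let $R=\kappa+t^e\kappa[[t]]$, where $e\ge3$. Lemma \ref{upper}, applied to $J=Z=t^e\kappa[[t]]$, gives a polynomial $g$ with $\mu(g)\le2$ and $\nu(\cn(g))=e$. Thus, without the hypothesis that the domain is integrally closed, $\mu(g)\le2$ gives no bound at all on $\nu(\cn(g))$.
\qed
\end{example}

It remains to show that Theorem \ref{normal}(3) is best possible. We construct an integrally closed domain as a union of normalized forcing algebras. Forcing algebras were introduced by Hochster \cite{Ho}, and their description by affine bundles is due to Brenner \cite{Br}.

Fix $n\ge3$, and let $\kappa$ be the field of algebraic numbers. Let $R_0$ be the localization at the origin of
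$$
\kappa[a_1,\dots,a_n,z]/(z^2-a_1^3-\dots-a_n^3).
$$
This is an isolated hypersurface singularity of dimension $n$, hence an integrally closed domain. Let $\mathfrak a=(a_1,\dots,a_n)R_0$. We denote the maximal ideal of a valuation ring $V$ by $M_V$. Call a pair $(R,V)$ {\em admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $(R,M)$ is an integrally closed local domain that dominates $R_0$, is essentially of finite type over $\kappa$, and has residue field $\kappa$.
\item[(A2)] $V$ is a valuation overring that dominates $R$ and contains all the $a_i/a_1$. The residues $t_2,\dots,t_n$ of $a_2/a_1,\dots,a_n/a_1$ are algebraically independent over $\kappa$, and $V/M_V=\kappa(t_2,\dots,t_n)$.
\item[(A3)] $z\notin\mathfrak aR$.
\end{enumerate}
The order valuation of $\kappa(a_1,\dots,a_n)$ extends to the fraction field of $R_0$, with $z$ of value $3/2$. This quadratic extension is ramified, so the residue field does not change. We thus have an admissible pair $(R_0,V_0)$.

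Note that (A2) implies $z/a_1\in M_V$. Dividing by $a_1$ and reducing modulo $M_V$, we see that
\begin{equation}\label{indep}
r_0z+r_1a_1+\dots+r_na_n=0\ \text{ with }\ r_i\in R\quad\Longrightarrow\quad r_1,\dots,r_n\in M.
\end{equation}

\begin{lemma}\label{force}
Let $(R,V)$ be an admissible pair with fraction field $K$, and let $u\in K\smallsetminus(\kappa+M_V)$. Then there is an admissible pair $(R_1,V_1)$ with $R\subseteq R_1$ and $V_1\cap K=V$, such that $z\in M_1\mathfrak a+uM_1\mathfrak a$, where $M_1$ is the maximal ideal of $R_1$.
\end{lemma}

\begin{proof}
Let $K_1=K(\alpha_2,\dots,\alpha_n,\beta_1,\dots,\beta_n)$ be a field of rational functions, and define $\alpha_1\in K_1$ by
$$
z=\sum_{i=1}^n(\alpha_i+u\beta_i)a_i .
$$
Take a $K$-place from $K_1$ to $K$ that sends the $2n-1$ indeterminates to zero; it sends $\alpha_1$ to $z/a_1$. Composing it with $V$, we get a valuation ring $V_1$ of $K_1$ that extends $V$, has the same residue field, and contains all the $\alpha_i$ and $\beta_i$ in its maximal ideal. The integral closure $S$ of $R[\alpha,\beta]$ in $K_1$ is a finitely generated $R[\alpha,\beta]$-module. Let $\mathfrak n=M_{V_1}\cap S$ and $R_1=S_{\mathfrak n}$. The prime $\mathfrak n$ lies over the maximal ideal $(M,\alpha,\beta)$, so its residue field is $\kappa$.

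Everything is now clear except (A3). Suppose that
\begin{equation}\label{sigma}
z=\sum_{i=1}^n\sigma_ia_i,\qquad\text{where }\sigma_i\in R_1 .
\end{equation}
By \eqref{indep}, whose proof uses only (A1) and (A2), we have $\sigma_i\in M_1$. We will interpret $\sigma=(\sigma_1,\dots,\sigma_n)$ as a contracting self-map of the space of solutions of $z=\sum\alpha_ia_i$. Its fixed point will contradict (A3) for $R$.

{\em Step 1: two affine bundles.} Let $B$ be the normalization of the closure, in $\mathbb P^{n-1}_R\times_R\mathbb P^1_R$, of the $K$-point $((a_1:\dots:a_n),(1:u))$. It is projective and birational over $\Spec R$. Since $R$ is integrally closed, $H^0(B,\cO_B)=R$, and the reduced closed fiber $F$ of $B$ is connected \cite[III.11.4]{Ha}. The sheaves
$$
\mathcal A=\mathfrak a\cO_B\quad\subseteq\quad\mathcal L=\mathcal A+u\mathcal A
$$
are invertible. On an open set where $a_i$ generates $\mathcal A$, we have $(z/a_i)^2\in M\cO_B$. As $B$ is normal, $z$ is a section of $\mathcal A$, and this section vanishes on $F$.

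Let $E\subseteq B\times\mathbb A^{2n}$ be the zero scheme of the section $z-\sum(\alpha_i+u\beta_i)a_i$ of $\mathcal L$. Let $G\subseteq B\times\mathbb A^n$ be the zero scheme of the section $z-\sum\alpha_ia_i$ of $\mathcal A$. Locally on $B$, each equation can be solved for one of the coordinates, so $E$ and $G$ are locally affine spaces over $B$. In particular, $E$ is normal and integral, with function field $K_1$. The relative tangent bundles of $E$ and $G$ are the pullbacks of
$$
\mathcal T=\ker(\cO_B^{2n}\to\mathcal L)\qquad\text{and}\qquad\mathcal N=\ker(\cO_B^n\to\mathcal A).
$$
By the Euler sequence, $\mathcal N$ is the pullback of $\Omega_{\mathbb P^{n-1}}(1)$. We embed $G$ in $E$ by $\beta=0$, and $F$ in $G$ by $\alpha=0$.

{\em Step 2: the self-map.} Since $E$ is normal, there is a morphism $E\to\Spec S$. It takes the connected set $F$ into the finite set of maximal ideals over $(M,\alpha,\beta)$, hence to a single point. That point is $\mathfrak n$, because the center of $V_1$ on $E$ lies in $F$. So the $\sigma_i$ are regular on an open neighborhood $U$ of $F$ in $E$, and they vanish on $F$. By \eqref{sigma}, they define a $B$-morphism $\sigma\colon U\to G$ that is the identity on $F$. The relative differential of $\sigma|_{U\cap G}$ along $F$ is a composite map
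$$
\theta\colon\ \mathcal N|_F\longrightarrow\mathcal T|_F\longrightarrow\mathcal N|_F ,
$$
where the first arrow is $\alpha\mapsto(\alpha,0)$.

{\em Step 3: $\theta$ is nilpotent.} Let $F_0\subseteq F$ be the closure of the center of $V$ on $B$, with its reduced structure. By (A2), the projection $\pi\colon F_0\to\mathbb P^{n-1}_\kappa$ is birational, so $\pi_*\cO_{F_0}=\cO_{\mathbb P^{n-1}}$. The only endomorphisms of $\Omega_{\mathbb P^{n-1}}(1)$ are the scalars \cite[I.4.1.2]{OSS}. By the projection formula, $\theta|_{F_0}$ is multiplication by some $c\in\kappa$.

Since $u\notin\kappa+M_V$, the morphism $u\colon F_0\to\mathbb P^1$ is either identically $\infty$, or is given by a nonconstant rational function on $\mathbb P^{n-1}$. In the second case this function has a pole along a hypersurface, which has positive dimension because $n\ge3$. In both cases there is a complete curve $C\subseteq F_0$ on which $u=\infty$, and which $\pi$ does not contract. The $a_i$, as sections of $\mathcal L$, vanish on $C$. Thus $\mathcal T|_C$ contains $\cO_C^n\oplus0$, and $\theta|_C$ factors through $\cO_C^n$. If $c\ne0$, then $\mathcal N|_C$ is a quotient of $\cO_C^n$. This is impossible, since $\det\mathcal N=\mathcal A^{-1}$ has negative degree on $C$. So $c=0$.

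The coefficients of the characteristic polynomial of $\theta$ are regular functions on $F$, which is reduced, connected and projective over $\kappa$. Hence they are constant, and $\theta$ is nilpotent on all of $F$.

{\em Step 4: the fixed point.} The formula $\alpha\mapsto\alpha-\sigma(\alpha,0)$ defines a $B$-morphism from $U\cap G$ to the vector bundle with sheaf of sections $\mathcal N$. Both schemes are smooth over $B$, and the relative differential along $F$ is $1-\theta$, which is invertible. So this morphism is \'etale near $F$. After shrinking $U$, the inverse image $\Gamma\subseteq G$ of the zero section is \'etale over $B$, and it contains $F$.

The section $F\to\Gamma$ therefore extends uniquely to each of the nilpotent thickenings $B_j=B\otimes_RR/M^j$ of $F$. Taking coordinates, we obtain compatible solutions of $z=\sum\alpha_ia_i$ in the rings $H^0(B_j,\cO_{B_j})$. By the theorem on formal functions \cite[III.11.1]{Ha}, the inverse limit of these rings is $\widehat R$. Thus $z\in\mathfrak a\widehat R\cap R=\mathfrak aR$, a contradiction.
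\end{proof}

\begin{theorem}\label{counter}
For every $n\ge3$ there are a quasilocal integrally closed domain $R$ and a polynomial $g\in R[X]$ such that $\mu(g)=n$ and $\nu(\cn(g))=n+1$.
\end{theorem}

\begin{proof}
Starting with $(R_0,V_0)$, apply Lemma \ref{force} repeatedly, to obtain a chain of admissible pairs $(R_j,V_j)$ with fraction fields $K_j$. An element of $K_j\smallsetminus(\kappa+M_{V_j})$ stays outside $\kappa+M_{V_i}$ for all $i\ge j$. Since each $K_j$ is countable, we can arrange that every such element is used as $u$ at some step. Let $R$, $V$ and $K$ be the unions. Then $(R,M)$ is a quasilocal integrally closed domain with residue field $\kappa$. It satisfies (A2), (A3) and \eqref{indep}, and
\begin{equation}\label{all}
z\in M\mathfrak a+uM\mathfrak a\qquad\text{for all }u\in K\smallsetminus(\kappa+M_V).
\end{equation}
Let
$$
g=zX+a_1X^2+a_2X^4+\dots+a_nX^{2n},\qquad J=\cn(g).
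$$
By (A3) and \eqref{indep}, $\nu(J)=n+1$. By (A2), $JV=a_1V$, and the images of $a_1,\dots,a_n$ in $\bigoplus_jJ^j/MJ^j$ are algebraically independent. So $\mu(g)\ge n$ by Theorem \ref{spread}.

For the opposite inequality we verify the conditions of Lemma \ref{upper}, with $Z=zR$ and $q=2$. Let $I=\cn(f)$, and let
$$
I_0=\{b\in I: zb\in MJI\}.
$$
By \eqref{all}, a nonzero $b\in I$ belongs to $I_0$ as soon as $b'/b\notin\kappa+M_V$ for some $b'\in I$.

If $I_0=I$, both conditions are clear. Otherwise fix $b\in I\smallsetminus I_0$. Then every $b'\in I$ can be written as $cb+b''$, with $c\in\kappa$ and $b''\in I\cap bM_V$. Here either $b''=0$ or $b/b''\notin V$, so $b''\in I_0$. Thus $I=\kappa b+I_0$, which proves (i). Moreover, $f\equiv bh$ modulo $I_0$ for some nonzero $h\in\kappa[X]$, so $zf^2\equiv zb^2h^2$ modulo $MJI^2$. Hence
$$
zI^2\subseteq zb^2R+MJI^2\subseteq z\cn(f^2)+MJI^2,
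$$
which is (ii). Therefore $\mu(g)\le n$.
\end{proof}

For the ring and the polynomial of Theorem \ref{counter}, Corollary \ref{conseq}(3) gives $\mu_{R(Y)}(g)=n+1$. So the Dedekind--Mertens number can increase on passing to the Nagata ring, even over an integrally closed domain. By the theorem of Loper and Roitman, this never happens to a Gaussian polynomial over a domain.

We end with two questions that we have not been able to answer. Is $\mu(g)=\nu(\cn(g))$ over every GCD domain, or more generally over every Pr\"ufer $v$-multiplication domain? And is $\nu(\cn(g))$ bounded by a function of $\mu(g)$ over integrally closed domains?

\begin{thebibliography}{CHH}

\bibitem[Br]{Br}
H. Brenner, {\em Tight closure and projective bundles}, J. Algebra {\bf 265} (2003), 45--78.

\bibitem[BS]{BS}
M. P. Brodmann and R. Y. Sharp, {\em Local cohomology: an algebraic introduction with geometric applications}, Cambridge University Press, 1998.

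\bibitem[CHH]{CHH}
A. Corso, W. Heinzer and C. Huneke, {\em A generalized Dedekind--Mertens lemma and its converse}, Trans. Amer. Math. Soc. {\bf 350} (1998), 5095--5109; arXiv:math/0210075.

\bibitem[FR]{FR}
D. Ferrand and M. Raynaud, {\em Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 3} (1970), 295--311.

\bibitem[GV]{GV}
S. Glaz and W. V. Vasconcelos, {\em The content of Gaussian polynomials}, J. Algebra {\bf 202} (1998), 1--9.

\bibitem[Ha]{Ha}
R. Hartshorne, {\em Algebraic geometry}, Springer, 1977.

\bibitem[HH1]{HH1}
W. Heinzer and C. Huneke, {\em Gaussian polynomials and content ideals}, Proc. Amer. Math. Soc. {\bf 125} (1997), 739--745.

\bibitem[HH2]{HH2}
W. Heinzer and C. Huneke, {\em The Dedekind--Mertens lemma and the contents of polynomials}, Proc. Amer. Math. Soc. {\bf 126} (1998), 1305--1309.

\bibitem[Ho]{Ho}
M. Hochster, {\em Solid closure}, Contemp. Math. {\bf 159} (1994), 103--172.

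\bibitem[LR]{LR}
K. A. Loper and M. Roitman, {\em The content of a Gaussian polynomial is invertible}, Proc. Amer. Math. Soc. {\bf 133} (2005), 1267--1271; arXiv:math/0309195.

\bibitem[L1]{L1}
T. G. Lucas, {\em Gaussian polynomials and invertibility}, Proc. Amer. Math. Soc. {\bf 133} (2005), 1881--1886.

\bibitem[L2]{L2}
T. G. Lucas, {\em The Gaussian property for rings and polynomials}, Houston J. Math. {\bf 34} (2008), 1--18.

\bibitem[M]{M}
H. Matsumura, {\em Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[OSS]{OSS}
C. Okonek, M. Schneider and H. Spindler, {\em Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[S]{S}
J. D. Sally, {\em Numbers of generators of ideals in local rings}, Marcel Dekker, 1978.

\end{thebibliography}

\end{document}
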